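\documentclass[reqno,10pt,twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{\Large On sets that are minimal asymptotic bases of several orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

{\bf Abstract.} Let $K(h)$ be the largest integer $k$ for which some set is a minimal asymptotic basis both of order $h$ and of order $k$. We prove that $K(h)>h$ for every $h\geq8$. Thus a set can be a minimal asymptotic basis of two different orders, which answers the general form of a question studied by Erd\H{o}s and Nathanson in 1980. We also prove that $K(h)=2h-O(\sqrt{h\log h})$, so the known upper bound $K(h)<2h$ is asymptotically sharp.

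\section{Introduction}

We write $\N$ for the set of positive integers. If $A$ is a set of nonnegative integers and $h\in\N$, then
\[
 hA=\{a_1+\cdots+a_h:a_1,\ldots,a_h\in A\}.
\]
The set $A$ is an \emph{asymptotic basis of order $h$} if only finitely many positive integers lie outside $hA$. It is then an asymptotic basis of every larger order as well. It is a \emph{minimal} asymptotic basis of order $h$ if, moreover, no set $A\setminus\{a\}$ with $a\in A$ is an asymptotic basis of order $h$.

In 1956, H\"artter~\cite{H} proved that minimal asymptotic bases of every order $h\geq2$ exist. In 1980, Erd\H{o}s and Nathanson~\cite{EN80} considered sets that are minimal for more than one order, and obtained the following result.\\
{\bf Theorem A.} No set is a minimal asymptotic basis of orders $2$, $3$ and $4$ simultaneously.

They asked whether the orders $2$ and $3$ can occur together \cite[p.~155]{EN80}. For arbitrary orders the question is as follows.\\
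{\bf Problem.} Can a set be a minimal asymptotic basis of two different orders $h<k$? If so, how large can $k$ be in terms of $h$?

In 2004, Cassaigne and Plagne~\cite{CP} proved a theorem which limits $k$.\\
{\bf Theorem B.} Let $A$ be an asymptotic basis of order $h\geq2$. For all but finitely many $a\in A$, the set $A\setminus\{a\}$ is an asymptotic basis of order $2h$. When $h=2$, the number $2h$ may be replaced by $3$.

For $h\geq2$, let $K(h)$ be the largest $k$ such that some set is a minimal asymptotic basis of both orders $h$ and $k$. Such a set is also minimal of every order between $h$ and $k$. By the results above,
\[
 h\leq K(h)\leq2h-1,\qquad K(2)=2.
\]
The equality $K(2)=2$ also follows from a recent result of Lee; see~\cite{Y}.

In 2026, Yan~\cite{Y} solved a related problem of Erd\H{o}s on the deletion of infinite subsets.\\
{\bf Theorem C.} For every $h\geq3$ there is a set $A\subseteq\N$ with the following properties. Every positive integer is a sum of at most $h$ elements of $A$. Every infinite subset of $A$ contains a three-element set $D$ such that infinitely many positive integers are not sums of at most $h+1$ elements of $A\setminus D$.

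Before that, Guillabert and Camelo (see \cite[Section~1]{Y}) had constructed an asymptotic basis of order $17$ from which the deletion of any nonzero element leaves some positive integer with no representation by $18$ summands. Neither result gives minimality of the larger order, which requires that each single element be needed for infinitely many integers. To our knowledge, no $h$ with $K(h)>h$ was known.

We answer the first question of the Problem in the affirmative, and we answer the second asymptotically.

\begin{theorem}\label{thm1}
The following assertions hold.
\begin{enumerate}
\item[(I)] For every $h\geq8$ there is a set which is a minimal asymptotic basis of order $h$ and of order $h+1$.
\item[(II)] For every $h\geq2$,
\[
 K(h)\geq 2h-2\left\lceil\sqrt{2h\log h}\,\right\rceil .
\]
Consequently, $K(h)/h\to2$ as $h\to\infty$.
\end{enumerate}
\end{theorem}

We deduce Theorem~\ref{thm1} from a more general statement, in which the finite sets whose deletion raises the order may be prescribed at will.

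\begin{theorem}\label{thm2}
Let $h,d,j$ be integers with $0\leq j\leq d-2$, $d\leq h$ and
\begin{equation}\label{eq1}
 \sum_{i=0}^{j}\left\lfloor\frac{d+1}{d-i}\right\rfloor<\binom{h-d+2}{2}.
\end{equation}
Let $\mathcal I$ be a nonempty family of nonempty finite subsets of $\N$. Then there is a set $A=\{a_1<a_2<\cdots\}\subseteq\N$ such that, for every finite $F\subseteq\N$, the set $A\setminus\{a_i:i\in F\}$
\begin{enumerate}
\item[(a)] is an asymptotic basis of order $h$ if $F$ contains no member of $\mathcal I$;
\item[(b)] is not an asymptotic basis of order $d+j$ if $F$ contains a member of $\mathcal I$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem1}
We do not determine $K(h)$ exactly, and we do not decide whether $K(h)>h$ for $3\leq h\leq7$.
\end{remark}

\begin{remark}\label{rem2}
Minimality of two orders $h<k$ restricts the additive relations at every element of $A$. Let $a\in A$ and $s\in(k-h)(A\setminus\{a\})$, and take a large $n\notin k(A\setminus\{a\})$. Then $n-s\in ta+(h-t)(A\setminus\{a\})$ for some $1\leq t<h$, and for this $t$ we must have
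\[
 s+ta\notin(k-h+t)(A\setminus\{a\}).
\]
Similar subtraction arguments appear in \cite{EN80,Y}. Lemma~\ref{lem4} below supplies a set with a property of this kind.
\end{remark}

The proof of Theorem~\ref{thm2} begins with a random set of Erd\H{o}s--R\'enyi type~\cite{ER}. We pass to a subset divided into $d$ classes, each responsible for the digits in one of $d$ prime bases. An integer whose last digits are all maximal then needs a large summand from each class. The device of forcing every class to contribute by prescribing digits is used for binary bases by Nathanson~\cite{N} and by Chen and Yan~\cite{CY}. Next we delete a few residue classes, so that such an integer needs more than $d+j$ summands unless a chosen element $a$ is used. Adding a suitable number of copies of $a$ keeps all large integers representable by $h$ summands. We repeat this step for each element infinitely often, as in Erd\H{o}s and Nathanson~\cite{EN75}. Deletion from a random basis was used to obtain minimal bases of a single order by Erd\H{o}s, Nathanson and Tetali~\cite{ENT}.

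In Sections 2 and 3, the integers $h,d,j$ are fixed as in Theorem~\ref{thm2}. Let $p_1,\ldots,p_d$ be distinct primes, and put
\[
 P=p_1\cdots p_d,\qquad k=d+j,\qquad T=h-d,\qquad
 C_i=\left\lfloor\frac{d+1}{d-i}\right\rfloor\quad(0\leq i\leq j).
\]
The inequality $(C_i+1)(d-i)>d+1$ is equivalent to $(C_i+1)i+1<C_id$. Since also $j+1<d$, we may fix a real number $\alpha$ such that
\begin{equation}\label{eq2}
 \frac1d<\alpha<\frac1{j+1},\qquad
 \alpha\bigl((C_i+1)i+1\bigr)<C_i\quad(0\leq i\leq j).
\end{equation}
For $Y\subseteq\N$ and $i\geq0$, let $\Sigma_i(Y)$ be the set of sums of at most $i$ elements of $Y$, with repetitions allowed. It includes the empty sum $0$.

\section{Lemmas}

Let $R_0$ be the random subset of $\N$ which contains each $x$ independently with probability $x^{\alpha-1}$. The first lemma is Janson's inequality.

\begin{lemma}(See \cite[Theorem 2.14]{JLR}.)\label{lem1}
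Let $\mathcal S$ be a nonempty finite family of nonempty finite subsets of $\N$, and put
\[
 \mu=\sum_{S\in\mathcal S}\Pr(S\subseteq R_0),\qquad
 \Delta=\sum_{\substack{S,S'\in\mathcal S\\ S\cap S'\neq\varnothing}}\Pr(S\cup S'\subseteq R_0),
\]
where the second sum is over ordered pairs and includes $S=S'$. The probability that $R_0$ contains no member of $\mathcal S$ is at most $\exp(-\mu^2/(2\Delta))$.
\end{lemma}

Call a set $R\subseteq\N$ \emph{flexible} if, for every $Q\in\N$, all sufficiently large integers $m$ have the following property. Whenever $d\leq g\leq h$ and the integers $z_1,\ldots,z_g$ satisfy $z_1+\cdots+z_g\equiv m\pmod Q$, there are $x_1,\ldots,x_g\in R$ with
\begin{equation}\label{eq3}
 x_1+\cdots+x_g=m,\qquad x_i\geq\frac m{2h},\qquad x_i\equiv z_i\pmod Q\quad(1\leq i\leq g).
\end{equation}
A flexible set remains flexible after the deletion of finitely many elements.

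\begin{lemma}\label{lem2}
Almost surely, $R_0$ is flexible.
\end{lemma}

\begin{proof}
Fix $Q$, $g$ and the classes of $z_1,\ldots,z_g$ modulo $Q$. The implied constants below may depend on $Q$, $h$ and $\alpha$. For large $m\equiv z_1+\cdots+z_g\pmod Q$, let $\mathcal S$ be the family of all $g$-element subsets of $\N$ which can be ordered so as to satisfy \eqref{eq3}.

Any choice of $x_1,\ldots,x_{g-1}\in[m/(2h),m/h]$ in the prescribed classes extends to a solution of \eqref{eq3}, since $m-(g-1)m/h\geq m/h$. Only $O(m^{g-2})$ solutions have a repeated entry. Hence $|\mathcal S|\asymp m^{g-1}$. Each entry belongs to $R_0$ with probability $\asymp m^{\alpha-1}$, so
\[
 \mu\asymp m^{g\alpha-1}.
\]
For $1\leq i\leq g-1$, a given member of $\mathcal S$ has exactly $i$ elements in common with $O(m^{g-i-1})$ members. Therefore
\[
 \Delta\ll\mu+\sum_{i=1}^{g-1}m^{2g-i-2}\,m^{(\alpha-1)(2g-i)}\ll\mu+\mu^2m^{-\alpha}.
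\]
Thus $\mu^2/\Delta\gg m^{c}$, where $c=\min\{\alpha,g\alpha-1\}$ is positive by \eqref{eq2}. By Lemma~\ref{lem1} and the Borel--Cantelli lemma, almost surely \eqref{eq3} is soluble in $R_0$ for all large $m$ in the given class. There are countably many $Q$, and for each of them finitely many choices of $g$ and the classes $z_i$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem3}
Let $v\geq1$, and let $L$ be a subspace of $\Q^v$ with $\dim L>\alpha v$. Almost surely there is a number $x_0$ such that no vector whose coordinates are distinct elements of $R_0\cap(x_0,\infty)$ is orthogonal to $L$.
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\ldots,v\}$, let $L_J$ be the space of vectors in $L$ supported on $J$. Choose $J$ minimal with $\dim L_J>\alpha|J|$; it is nonempty. If a vector is orthogonal to $L$, then its restriction to $J$ is orthogonal to $L_J$. We may therefore replace $L$ by $L_J$ and assume that $J=\{1,\ldots,v\}$. For nonempty $I\subseteq J$, the projection of $L$ onto the coordinates in $I$ now has dimension
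\[
 \dim L-\dim L_{J\setminus I}\geq\alpha|I|+c,\qquad\text{where } c=\dim L-\alpha v>0.
\]

We show that the expected number of vectors $(x_1,\ldots,x_v)$ orthogonal to $L$, with distinct coordinates in $R_0$, is finite. This implies the lemma. Consider the vectors with $2^{n_i}\leq x_i<2^{n_i+1}$ for given integers $n_i\geq0$. Relabel the coordinates so that $n_1\geq\cdots\geq n_v$, and put $n_{v+1}=0$. Let $\rho_i$ be the dimension of the projection of $L$ onto the first $i$ coordinates. Then $\rho_0=0$, $\rho_i-\rho_{i-1}\in\{0,1\}$, and $\rho_i\geq\alpha i+c$ for $i\geq1$.

If $\rho_i=\rho_{i-1}+1$, then $L$ contains a vector whose first nonzero coordinate is the $i$th, so $x_i$ is determined by $x_{i+1},\ldots,x_v$. Hence the number of integer vectors in this box that are orthogonal to $L$ is at most
\[
 \prod_{i=1}^v2^{n_i(1-\rho_i+\rho_{i-1})}.
\]
A vector in the box with distinct coordinates lies in $R_0^v$ with probability at most $\prod_i2^{n_i(\alpha-1)}$. By partial summation,
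\[
 \sum_{i=1}^vn_i(\alpha-\rho_i+\rho_{i-1})
 =-\sum_{i=1}^v(n_i-n_{i+1})(\rho_i-\alpha i)\leq-cn_1 .
\]
So the box contributes at most $2^{-cn_1}$ to the expectation. The sum over all boxes is at most $\sum_{n\geq0}(n+1)^v2^{-cn}<\infty$.
\end{proof}

\begin{lemma}\label{lem4}
There is a flexible set $R\subseteq\N$ such that, for all $a\in R$, $u\in\Z$ and $0\leq i\leq j$,
\begin{equation}\label{eq4}
 \bigl|\{t\in\{0,\ldots,T\}:u+ta\in\Sigma_i(R\setminus\{a\})\}\bigr|\leq C_i .
\end{equation}
\end{lemma}

\begin{proof}
Put $V=(C_j+1)j+1$. There are only finitely many subspaces of the spaces $\Q^v$, $1\leq v\leq V$, that are spanned by integer vectors with entries in $[-h,h]$. By Lemmas~\ref{lem2} and~\ref{lem3}, deleting an initial segment from a suitable realization of $R_0$ gives a flexible set $R$ with the following property:
\begin{quote}
$(*)$ If $v\leq V$ distinct elements of $R$ satisfy $\rho$ independent homogeneous linear relations with integer coefficients in $[-h,h]$, then $\rho\leq\alpha v$.
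\end{quote}

Suppose that \eqref{eq4} fails for some $a,u,i$. Put $C=C_i$, and let $t_0,\ldots,t_C$ be distinct members of the set in \eqref{eq4}. For $0\leq r\leq C$ we may write
\[
 u=\sum_{b\in R}\lambda_r(b)\,b,
\]
where $\lambda_r(a)=-t_r$ and the numbers $\lambda_r(b)$ with $b\neq a$ are nonnegative integers of sum at most $i$. The set $Z_r=\{b\neq a:\lambda_r(b)>0\}$ has at most $i$ elements.

For a nonempty $I\subseteq\{0,\ldots,C\}$, let $\rho(I)$ be the dimension of the affine span of the vectors $\lambda_r$ with $r\in I$. Their differences are relations, with coefficients in $[-h,h]$, among the elements of $\{a\}\cup\bigcup_{r\in I}Z_r$. This set has at most $V$ elements, so $(*)$ gives
\begin{equation}\label{eq5}
 \rho(I)\leq\alpha\Bigl(1+\Bigl|\bigcup_{r\in I}Z_r\Bigr|\Bigr).
\end{equation}

\noindent{\bf Case 1.} The vectors $\lambda_0,\ldots,\lambda_C$ are affinely independent. Then \eqref{eq5} gives $C\leq\alpha((C+1)i+1)$, contrary to \eqref{eq2}.

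\noindent{\bf Case 2.} They are affinely dependent. Let $I$ index a minimal dependent subfamily, and put $\rho=\rho(I)$. Then $|I|=\rho+2$, and $\rho\geq1$ because the $\lambda_r$ are distinct. There are nonzero rational numbers $c_r$ with
\[
 \sum_{r\in I}c_r\lambda_r=0,\qquad\sum_{r\in I}c_r=0.
\]
Since $\lambda_r(b)\geq0$ for $b\neq a$, each element of $\bigcup_{r\in I}Z_r$ lies in some $Z_r$ with $c_r>0$ and also in some $Z_r$ with $c_r<0$. One of the two signs occurs at most $\lfloor(\rho+2)/2\rfloor\leq\rho$ times. Thus the union has at most $\rho i$ elements. By \eqref{eq5} and \eqref{eq2},
\[
 \rho\leq\alpha(1+\rho i)\leq\alpha(j+1)\rho<\rho,
\]
which is again impossible.
\end{proof}

Fix a set $R$ as in Lemma~\ref{lem4}. For a prime $p$, call a set $Y\subseteq\N$ \emph{$p$-null} if, for every $N\in\N$, all but finitely many elements of $Y$ are divisible by $p^N$. This property is preserved by taking subsets and by adjoining finitely many elements.

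\begin{lemma}\label{lem5}
There is an infinite set $B=B_1\sqcup\cdots\sqcup B_d\subseteq R$ with the following properties.
\begin{enumerate}
\item[(a)] For $1\leq l\leq d$, the set $B\setminus B_l$ is $p_l$-null.
\item[(b)] For every $N\in\N$, the following holds for all sufficiently large $m$. Let $d\leq g\leq h$, let $l_1,\ldots,l_g\in\{1,\ldots,d\}$, and let $y_1,\ldots,y_g$ be integers with
\begin{equation}\label{eq6}
 \sum_{i:\,l_i=l}y_i=m\qquad(1\leq l\leq d).
\end{equation}
Then $m=x_1+\cdots+x_g$, where $x_i\in B$, $x_i\geq m/(2h)$ and
\[
 x_i\equiv y_i\pmod{p_{l_i}^N},\qquad x_i\equiv0\pmod{p_l^N}\quad(l\neq l_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose positive integers $m_1<m_2<\cdots$ such that the defining property of the flexible set $R$, with $Q=P^N$, holds for all $m\geq m_N$. For $x\geq m_1$, put
\[
 \nu(x)=\max\{N:m_N\leq x\}.
\]
Let $B$ consist of those $x\in R$ with $x\geq m_1$ for which there is an index $l$ such that $p_{l'}^{\nu(x)}\mid x$ for all $l'\neq l$. Put $x$ in $B_l$ for the least such $l$. Since $\nu(x)\to\infty$, property (a) holds.

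To prove (b), let $m\geq\max\{m_N,2hm_1\}$ and put $\nu=\nu(m)\geq N$. By the Chinese remainder theorem there are integers $z_i$ with
\[
 z_i\equiv y_i\pmod{p_{l_i}^{\nu}},\qquad z_i\equiv0\pmod{p_l^{\nu}}\quad(l\neq l_i).
\]
By \eqref{eq6}, $z_1+\cdots+z_g\equiv m\pmod{P^\nu}$. As $m\geq m_\nu$, there are $x_1,\ldots,x_g\in R$ satisfying \eqref{eq3} with $Q=P^\nu$. We have $m_1\leq x_i\leq m$, so $\nu(x_i)\leq\nu$, and hence $x_i\in B$. This proves (b), which also shows that $B$ is infinite.
\end{proof}

\begin{lemma}\label{lem6}
Let $Y$ be $p$-null, let $i\geq0$, and put $S=\Sigma_i(Y)$.
\begin{enumerate}
\item[(a)] For all sufficiently large $N$, we have $-1\notin S+p^N\Z$.
\item[(b)] For all sufficiently large $N$, the set $S$ meets fewer than half of the classes modulo $p^N$.
\item[(c)] Let $E\subseteq\Z$ be finite and nonempty, and suppose that no integer $u$ satisfies $u+E\subseteq S$. Then, for all sufficiently large $N$, no integer $u$ satisfies $u+E\subseteq S+p^N\Z$.
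\end{enumerate}
\end{lemma}

\begin{proof}
We work in the ring $\Z_p$ of $p$-adic integers. The set $Y\cup\{0\}$ is compact, since every neighborhood of $0$ contains all but finitely many of its elements. So $S$, a continuous image of $(Y\cup\{0\})^i$, is compact. Hence the compact sets $S^{(N)}=S+p^N\Z_p$ decrease to $S$.

All elements of $S$ are nonnegative integers. In particular $-1\notin S$, which gives (a). As $S$ is countable, the Haar measure of $S^{(N)}$ tends to $0$, which gives (b). Finally, the compact sets $\bigcap_{e\in E}(S^{(N)}-e)$ decrease to $\bigcap_{e\in E}(S-e)$. The latter set consists of integers, so it is empty by hypothesis. By compactness the former sets are empty for large $N$, which gives (c).
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Fix $B=B_1\sqcup\cdots\sqcup B_d$ as in Lemma~\ref{lem5}. The next lemma provides one step of the construction.

\begin{lemma}\label{lem7}
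For every nonempty finite set $D\subseteq B$ there is a set $G\subseteq B$ with the following properties.
\begin{enumerate}
\item[(a)] For each $a\in D$, every sufficiently large integer $m$ has a representation
\begin{equation}\label{eq7}
 m=ta+x_1+\cdots+x_{h-t},\qquad0\leq t\leq T,\qquad x_i\in G,\qquad x_i\geq\frac m{4h}.
\end{equation}
\item[(b)] For each $U\in\N$ and all sufficiently large $M$,
\[
 P^M-1\notin k\Bigl(\bigl(G\cup(B\cap[1,U])\bigr)\setminus D\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X_0=0$. For $l=1,\ldots,j+1$ in turn, we choose a modulus $q_l=p_l^{N_l}$, a union $\Phi_l$ of classes modulo $q_l$, and an integer $X_l$. Given $X_{l-1}$, let
\[
 Y_l=\bigl((B\setminus B_l)\cup(B\cap[1,X_{l-1}])\bigr)\setminus D,
 \qquad S_l=\Sigma_{l-1}(Y_l),
 \qquad \Phi_l=-1-S_l+q_l\Z .
\]
The set $Y_l$ is $p_l$-null by Lemma~\ref{lem5}(a). We take $N_l\geq1$ so large that the following three conditions hold:
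\begin{enumerate}
\item[(i)] $0\notin\Phi_l$;
\item[(ii)] $\Phi_l$ consists of fewer than half of the classes modulo $q_l$;
\item[(iii)] for all $a\in D$ and $m\in\Z$, at most $C_{l-1}$ values $t\in\{0,\ldots,T\}$ satisfy $m-ta\in\Phi_l$.
\end{enumerate}
Conditions (i) and (ii) follow from Lemma~\ref{lem6}(a) and (b). For (iii), note that
\[
 m-ta\in\Phi_l\quad\text{if and only if}\quad(-1-m)+ta\in S_l+q_l\Z .
\]
Consider the finitely many sets $E=\{ta:t\in H\}$, where $a\in D$ and $H\subseteq\{0,\ldots,T\}$ has $C_{l-1}+1$ elements. Since $S_l\subseteq\Sigma_{l-1}(R\setminus\{a\})$, no translate of such a set lies in $S_l$, by \eqref{eq4}. Applying Lemma~\ref{lem6}(c) to each of them gives (iii).

Having fixed $q_l$, we use Lemma~\ref{lem5}(a) to choose $X_l\geq X_{l-1}$ such that
\begin{equation}\label{eq8}
 q_l\mid x\qquad\text{for all }x\in B\setminus B_l\text{ with }x>X_l .
\end{equation}
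When all these choices have been made, put
\[
 G=B\setminus(\Phi_1\cup\cdots\cup\Phi_{j+1}),\qquad N=\max\{N_1,\ldots,N_{j+1}\}.
\]

We first prove (a). Fix $a\in D$ and a large $m$. Say that an index $l$ \emph{blocks} $t$ if $l\leq j+1$ and $m-ta\in\Phi_l$, and let $\beta(t)$ be the number of indices that block $t$. By (iii) and \eqref{eq1},
\[
 \sum_{t=0}^T\beta(t)\leq\sum_{i=0}^jC_i<\binom{T+2}2=\sum_{t=0}^T(T-t+1).
\]
Hence some $t\in\{0,\ldots,T\}$ satisfies $\beta(t)\leq T-t$. For this $t$,
\[
 d\leq d+\beta(t)\leq h-t .
\]
Put $m'=m-ta$. We form a list of pairs $(l,y)$. If $l\in\{1,\ldots,d\}$ does not block $t$, we include the pair $(l,m')$. If $l$ blocks $t$, then by (ii) there is an integer $z$ with $z\notin\Phi_l$ and $m'-z\notin\Phi_l$, and we include the two pairs $(l,z)$ and $(l,m'-z)$. This gives $d+\beta(t)$ pairs. We append copies of $(1,0)$ until there are exactly $h-t$ pairs $(l_i,y_i)$.

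The list satisfies \eqref{eq6} with $m'$ in place of $m$. By its construction and (i), we have $y_i\notin\Phi_{l_i}$ whenever $l_i\leq j+1$. For large $m$ we have $m'\geq m-Ta\geq m/2$, so Lemma~\ref{lem5}(b) applies to $m'$ and gives
\[
 m'=x_1+\cdots+x_{h-t},\qquad x_i\in B,\qquad x_i\geq\frac m{4h}.
\]
Let $1\leq l\leq j+1$. Modulo $q_l$, the summand $x_i$ is congruent to $y_i$ if $l=l_i$, and to $0$ otherwise. In both cases $x_i\notin\Phi_l$. Thus every $x_i$ lies in $G$, and (a) is proved.

We now prove (b). Increasing $U$ only strengthens the assertion, so we may assume that $U\geq X_{j+1}$. For $1\leq l\leq d$, the set $(B\setminus B_l)\cup(B\cap[1,U])$ is $p_l$-null. By Lemma~\ref{lem6}(a), for all sufficiently large $M\geq N$ the integer $n=P^M-1$ satisfies
\begin{equation}\label{eq9}
 n\notin\Sigma_k\bigl((B\setminus B_l)\cup(B\cap[1,U])\bigr)\qquad(1\leq l\leq d).
\end{equation}
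Suppose that $n$ is a sum of $k=d+j$ elements of $(G\cup(B\cap[1,U]))\setminus D$. By \eqref{eq9}, each class $B_l$ supplies a summand greater than $U$, and this summand must lie in $G$. As the classes are disjoint, we can write the representation as
\[
 n=x_1+\cdots+x_d+w_1+\cdots+w_j,\qquad x_l\in B_l\cap G,\quad x_l>U,\quad w_i\in B\setminus D .
\]

Call an index $l\in\{1,\ldots,j+1\}$ \emph{occupied} if some $w_i$ lies in $B_l$ and exceeds $X_{l-1}$. At most $j$ indices are occupied. Let $l$ be the largest index that is not occupied. Then every $w_i$ belongs to $Y_l$.

Each $l'$ with $l<l'\leq j+1$ is occupied, so $B_{l'}$ contains some $w_i>X_{l'-1}\geq X_l$. Thus at least $j+1-l$ of the summands $w_i$ exceed $X_l$, and at most $l-1$ of them do not. The sum $s$ of those that do not exceed $X_l$ therefore lies in $S_l$.

Since $l$ is not occupied, every $w_i>X_l$ lies outside $B_l$, and so is divisible by $q_l$ by \eqref{eq8}. The same is true of $x_{l'}$ for all $l'\in\{1,\ldots,d\}\setminus\{l\}$. Hence
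\[
 -1\equiv n\equiv x_l+s\pmod{q_l}.
\]
This says that $x_l\in\Phi_l$, whereas $x_l\in G$. The contradiction proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $I_1,I_2,\ldots$ be a sequence of members of $\mathcal I$ in which each member occurs infinitely often. Starting from $A_0=B$ and $n_0=0$, we construct infinite sets $A_0\supseteq A_1\supseteq\cdots$ and integers $U_1<n_1<U_2<n_2<\cdots$.

At step $r\geq1$, let $D_r$ consist of the $i$th smallest elements of $A_{r-1}$ for $i\in I_r$. Let $G_r$ be the set given by Lemma~\ref{lem7} for $D=D_r$. Choose an integer
\[
 U_r>\max\{4hn_{r-1},\max D_r\}
\]
so large that a representation \eqref{eq7}, with $G=G_r$, exists for all $a\in D_r$ and all $m>U_r$. By Lemma~\ref{lem7}(b), there is an integer $n_r>U_r$ with
\begin{equation}\label{eq10}
 n_r\notin k\Bigl(\bigl(G_r\cup(B\cap[1,U_r])\bigr)\setminus D_r\Bigr).
\end{equation}
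Put
\[
 A_r=A_{r-1}\setminus\{x:U_r<x\leq n_r,\ x\notin G_r\}.
\]
Only finitely many elements are deleted at this step. Finally, let $A=\bigcap_{r\geq0}A_r$. Since $A$ and $A_{r-1}$ agree on $[1,U_r]$, we have $D_r\subseteq A$, and $D_r$ consists of the $i$th smallest elements of $A$ for $i\in I_r$.

Let $U_r<m\leq U_{r+1}$ and $a\in D_r$. The summands $x_i\in G_r$ in \eqref{eq7} satisfy
\[
 n_{r-1}<\frac m{4h}\leq x_i\leq m\leq U_{r+1}.
\]
They are too large to be deleted before step $r$ and too small to be deleted after it. They survive step $r$ because they lie in $G_r$. Thus every such $m$ has, for every $a\in D_r$, a representation
\begin{equation}\label{eq11}
 m=ta+x_1+\cdots+x_{h-t},\qquad x_i\in A,\qquad x_i\geq\frac m{4h}.
\end{equation}
In particular, $A$ is infinite. Write $A=\{a_1<a_2<\cdots\}$, so that $D_r=\{a_i:i\in I_r\}$.

Let $F\subseteq\N$ be finite, and put $A'=A\setminus\{a_i:i\in F\}$. If $F$ contains no member of $\mathcal I$, then for each $r$ we can choose $a\in D_r\cap A'$. For all sufficiently large $m$, the summands $x_i$ in \eqref{eq11} exceed every element of $A\setminus A'$. Hence $m\in hA'$, which proves (a).

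If $F$ contains a member of $\mathcal I$, then $I_r\subseteq F$ for infinitely many $r$. For these $r$,
\[
 A'\cap[1,n_r]\subseteq\bigl(G_r\cup(B\cap[1,U_r])\bigr)\setminus D_r .
\]
No summand in a representation of $n_r$ exceeds $n_r$, so \eqref{eq10} gives $n_r\notin kA'$. This proves (b).
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Suppose that $h,d,j$ satisfy the hypotheses of Theorem~\ref{thm2}, and let $\mathcal I$ be the family of all one-element subsets of $\N$. Taking $F=\varnothing$ shows that the resulting set $A$ is an asymptotic basis of order $h$. Taking $|F|=1$ shows that no set $A\setminus\{a\}$ with $a\in A$ is an asymptotic basis of order $d+j$, or of any smaller order. Thus $A$ is a minimal asymptotic basis of every order from $h$ to $d+j$. It remains to choose $d$ and $j$.

\begin{proof}[Proof of (I)]
Let $h\geq8$, $d=h-2$ and $j=3$. Since $d\geq6$, we have $j\leq d-2$, $d+1<2(d-2)$ and $d+1<3(d-3)$. Therefore
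\[
 \sum_{i=0}^3\left\lfloor\frac{d+1}{d-i}\right\rfloor\leq1+1+1+2<6=\binom{h-d+2}2 .
\]
So \eqref{eq1} holds, and $d+j=h+1$.
\end{proof}

\begin{proof}[Proof of (II)]
Put $e=\lceil\sqrt{2h\log h}\,\rceil\geq2$. Since $K(h)\geq h$, we may assume that $2h-2e>h$. Let $d=h-e+1$ and $j=d-2$. Then $2\leq d\leq h-1$, and
\[
 \sum_{i=0}^{j}\left\lfloor\frac{d+1}{d-i}\right\rfloor
 \leq(d+1)\sum_{i=2}^d\frac1i
 \leq h\log h\leq\frac{e^2}2<\binom{e+1}2=\binom{h-d+2}2 .
\]
So \eqref{eq1} holds, and $K(h)\geq d+j=2h-2e$. Theorem~B gives $K(h)\leq2h-1$, and hence $K(h)/h\to2$.
\end{proof}

\end{document}
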